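\documentclass[pre,aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Exact distribution of triangles among the vertices of a power-law random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of triangles attached to a vertex of a scale-free graph has mostly been studied through its mean. Here we determine its distribution in the Chung--Lu model with degree exponent $2<\beta<3$, allowing the maximum degree to range up to the natural cutoff. When the maximum degree does not exceed the structural cutoff we prove a local limit theorem, with explicit amplitude, for the probability of exactly $t$ triangles. It decays as $t^{-(1+\beta)/2}$ and, well below that cutoff, is a Sibuya law down to $t=1$. From the structural cutoff upwards, the number of vertices that lie in a triangle is of order $n^{\beta(3-\beta)/2}$, and we identify the limit law of their triangle counts. Far above the structural cutoff the pure power law fails. The cumulative distribution starts as $(\ln t/t)^{(\beta-1)/2}$ and crosses over, at $t$ of order $n^{3-\beta}$, to the exponent $(\beta-1)/(2\beta-4)$.
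\end{abstract}
\maketitle

Many natural and technological systems can be described as graphs in which the fraction of vertices of degree $k$ decays as $k^{-\beta}$, with $2<\beta<3$~\cite{rev}. Such graphs contain many triangles even when their edges are placed at random. To interpret the triangles of an observed network, one therefore needs to know how they are shared among the vertices of a random graph with the same degree heterogeneity.

For the Chung--Lu model~\cite{CL} on $n$ vertices, Sergi~\cite{Sergi} found that the probability $P(t)$ of a vertex lying in $t$ triangles scales as $t^{-(1+\beta)/2}$. That relation comes from a change of variables in the \emph{mean} number of triangles at a vertex. It also assumes that the maximum degree does not exceed the structural cutoff, of order $\sqrt n$. In this work we obtain the distribution of the \emph{actual} numbers, constants included, and let the maximum degree grow up to the natural cutoff, of order $n^{1/(\beta-1)}$. In the range of Ref.~\cite{Sergi} we turn the scaling relation into a pointwise asymptotic equality and find its form at small $t$. Far beyond that range we show that it acquires a logarithmic factor and then gives way to a second power law.

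The closest earlier results concern the clustering spectrum $c(k)$, which averages over the vertices of degree $k$. An integral formula for $c(k)$ in hidden-variable models was given in Ref.~\cite{BPS}, and its asymptotics were worked out in Refs.~\cite{Colomer,HJLS,spectrum}. At the natural cutoff the spectrum is first flat, then falls logarithmically, and finally decays as $k^{2\beta-6}$. The same three ranges were proved for the erased configuration model~\cite{ECM} and for uniform random graphs~\cite{Gao}. Sample-to-sample fluctuations of $c(k)$ are treated in Ref.~\cite{variational}, and the total number of triangles in Refs.~\cite{JLS,SZ}. These works do not give the law of the count at a single vertex. One may try to infer that law from $c(k)$ by a change of variables, as in Refs.~\cite{Sergi,Vazquez}. We shall see that at the natural cutoff this predicts the far tail correctly, but is off by a diverging factor for most of the vertices that lie in triangles.

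\medskip
\textit{The model.}
Fix $2<\beta<3$ and $d>0$, and put
\[
\sigma=\beta-1,\qquad \gamma=\beta-2\in(0,1),\qquad w_*=d\gamma/\sigma .
\]
As in Refs.~\cite{CL,Sergi}, vertex $i\in\{1,\dots,n\}$ has weight
\[
w_i=w_*\Big(\frac{n}{i+i_0}\Big)^{1/\sigma},\qquad 1+i_0=n\Big(\frac{w_*}{m}\Big)^{\sigma},
\]
so that $w_1=m$. We allow any sequence $m\to\infty$ with $m\le w_*n^{1/\sigma}$; equality is the natural cutoff. Edges are independent, and $i\ne j$ are joined with probability $p_{ij}=q(\rho w_iw_j)$, where $q(x)=\min(1,x)$ and $1/\rho=\sum_lw_l$. Let $T_i$ be the number of triangles containing $i$. Let $N_t$ and $N_{\ge t}$ count the vertices with $T_i=t$ and $T_i\ge t$, and set $P(t)=\E N_t/n$.

All limits are as $n\to\infty$. We write $f\simeq g$ if $f/g\to1$, $f\lesssim g$ if $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Results are stated for arbitrary sequences of $m$, $t$ and $i$. They are therefore uniform over the stated ranges, and in the proofs we may pass to subsequences.

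Since $1/\rho\simeq dn$, the structural cutoff $\rho^{-1/2}$ is of order $\sqrt n$. We measure weights in this unit:
\[
x_i=\sqrt\rho\,w_i=\Big(\frac{K}{i+i_0}\Big)^{1/\sigma},\qquad
K=n(\sqrt\rho\,w_*)^{\sigma}\asymp n^{(3-\beta)/2},\qquad b=x_1=\sqrt\rho\,m .
\]
Then $p_{ij}=q(x_ix_j)$, and the setting of Ref.~\cite{Sergi} is $b\le1$. From $x_n\asymp n^{-1/2}$ and the conditions on $m$ we get
\begin{equation}
b^\sigma\le K,\qquad Kx_n\to0,\qquad bx_n\to0,\qquad x_n/b\to0 .
\label{eq:basic}
\end{equation}
If the index is regarded as continuous, the weights have density $K\nu$, where $\nu(\dd x)=\sigma x^{-\beta}\dd x$. For $x_n\le y\le b$ there are $K(y^{-\sigma}-b^{-\sigma})+O(1)$ vertices with $x_i\ge y$. When $b\le1$, comparison with an integral gives $\sum_jx_j^k\simeq K\sigma b^{k-\sigma}/(k-\sigma)$ for fixed $k\ge2$. In particular the second-order average degree is then
\[
\tilde d=\rho\sum_jw_j^2=\sum_jx_j^2\asymp Kb^{1-\gamma}\asymp m^{3-\beta}.
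\]

Our results are expressed through two integrals:
\[
H(y,L)=\frac12\iint_{(0,L]^2}q(yx)\,q(yz)\,q(xz)\,\nu(\dd x)\nu(\dd z),\qquad
\mu(L)=\frac12\iint_{(0,L]^2}xz\,q(xz)\,\nu(\dd x)\nu(\dd z).
\]
With $L=b$ these are the integrals behind the clustering spectrum~\cite{BPS,spectrum}. We shall use a different upper limit. A vertex of weight $y$ has of order $KyL^{-\gamma}$ neighbors heavier than $L$ at most, so it rarely sees a weight much above $(Ky)^{1/\gamma}$. We therefore define
\begin{equation}
\tau(y)=K^2H\big(y,\ell(y)\big),\qquad \ell(y)=\min\big\{b,(Ky)^{1/\gamma}\big\}.
\label{eq:tau}
\end{equation}
Capping the weights to separate typical from mean behavior is an idea of Ref.~\cite{variational}, where the cap is the largest degree in the graph. Here it is the largest weight in one neighborhood.

\medskip
\textit{Results.}
We begin with some properties of the integrals. Direct integration gives
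\begin{equation}
\int_0^\infty z\,q(xz)\,\nu(\dd z)=\kappa x^\gamma,\qquad \kappa=\frac{\sigma}{\gamma(1-\gamma)},
\label{eq:kappa}
\end{equation}
and, as in Ref.~\cite{spectrum},
\begin{equation}
\mu(L)=
\begin{cases}
\dfrac{\sigma^2L^{2(1-\gamma)}}{2(1-\gamma)^2}&\text{if } L\le1,\\[2ex]
\sigma\kappa\ln L+\dfrac{\sigma^2}{2(1-\gamma)^2}-\dfrac{\sigma^2(1-L^{-2\gamma})}{2\gamma^2}&\text{if } L\ge1 .
\end{cases}
\label{eq:mu}
\end{equation}
If $yL\le1$, then $H(y,L)=y^2\mu(L)$. By Eq.~(\ref{eq:kappa}), pairs with a weight above $1/y$ contribute at most $\int_{1/y}^\infty\kappa yx^\gamma\nu(\dd x)=\sigma\kappa y^2$ to $H$. Hence
\begin{equation}
H(y,L)=y^2[\mu(u)+O(1)],\qquad H(y,L)\asymp y^2\mu(u),\qquad u=\min(L,1/y),\qquad\text{for } y\le1 .
\label{eq:small}
\end{equation}
Restricting the integral to $x,z\le1$ for a lower bound, and using $q(xz)\le xz$ for an upper bound, we get
\begin{equation}
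(\kappa y^\gamma-\sigma/\gamma)^2\le 2H(y,L)\le\kappa^2y^{2\gamma}\qquad\text{for } y,L\ge1 .
\label{eq:large}
\end{equation}
The upper bound holds for all $y$ and $L$. Note that $\kappa>\sigma/\gamma$, and that $\ell(y)=b$ for $y\ge1$. For $\lambda\ge1$, the substitution $(x,z)\to(x/\lambda,z/\lambda)$ and the inequality $q(\lambda x)\le\lambda q(x)$ give $\lambda^{2\gamma}H(y,\lambda L)\le H(\lambda y,L)\le\lambda^2H(y,L)$. Since $\ell(y)\le\ell(\lambda y)\le\lambda^{1/\gamma}\ell(y)$, it follows that
\begin{equation}
\lambda^{2\gamma}\le\tau(\lambda y)/\tau(y)\le\lambda^{2/\gamma}.
\label{eq:scale}
\end{equation}
In particular $\tau$ is continuous and strictly increasing.

Raising the index by at most one lowers the weight by a factor of at most $2$. Thus a sum over vertices of a product of powers and factors $q$ is bounded by a constant times the corresponding $K\nu$-integral, with the lower limit halved. Together with Eq.~(\ref{eq:kappa}) this yields
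\begin{align}
\Prob(i\text{ has a neighbor heavier than }L)&\lesssim Kx_iL^{-\gamma},
\label{eq:hub}\\
\sum_{k:\,x_k\le L}q(yx_k)\,q(xx_k)&\lesssim Ky\min\{x^\gamma,\,xL^{1-\gamma}\}.
\label{eq:codeg}
\end{align}
Let $T_i^L$ count the triangles at $i$ whose other two vertices have weight at most $L$. Two triangles at $i$ are independent unless they share an edge at $i$. So Eq.~(\ref{eq:codeg}) gives
\begin{equation}
\E T_i^L\lesssim K^2H(x_i,L),\qquad
\Var\,T_i^L\lesssim(1+\Delta)\,\E T_i^L,\qquad
\Delta=Kx_i\min\{L^\gamma,L^{2-\gamma}\}.
\label{eq:var}
\end{equation}
We can now show that $\tau$ is the typical number of triangles at a vertex.

\begin{lemma}\label{lem:lln}
If $i=i(n)$ satisfies $\tau(x_i)\to\infty$, then $T_i/\tau(x_i)\to1$ in probability.
\end{lemma}

\noindent\textit{Proof.}
Write $y=x_i$, $a=Ky$ and $\tau=\tau(y)$. We have $a\to\infty$, because for $y\le1$ Eq.~(\ref{eq:small}) gives $\tau\lesssim a^2\mu(a^{1/\gamma})$. Fix $M\ge1$ and let $L=\min(b,Ma^{1/\gamma})$. By Eq.~(\ref{eq:hub}), $\Prob(T_i\neq T_i^L)\lesssim M^{-\gamma}$. As $M$ is arbitrary, it suffices to prove $T_i^L/\tau\to1$.

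First, $K^2H(y,L)\simeq\tau$. Indeed, $L\ne\ell(y)$ only if $a^{1/\gamma}<b$. Then $y\le b^\gamma/K\le1/b$, and the ratio of the two sides is $\mu(L)/\mu(a^{1/\gamma})\to1$.

Second, $\Delta=o(\tau)$. For $y\ge1$, Eq.~(\ref{eq:large}) and $y\le b\le K^{1/\sigma}$ give
\begin{equation}
\Delta/\tau\lesssim y^{1-2\gamma}b^\gamma/K\le K^{-\min(1,2\gamma)/\sigma}\to0 .
\label{eq:eps}
\end{equation}
For $y\le1$ we have $\tau\asymp a^2\mu(u)$ with $u=\min(L,1/y)$. If $L\le1$, then $\Delta/\tau\lesssim L^\gamma/a\to0$. If $L\ge1$, then $\Delta/\tau\lesssim L^\gamma/[a\mu(u)]$. Since $L^\gamma/a\le M^\gamma$, this tends to zero when $u\to\infty$. When $u$ is bounded, either $L$ is bounded, or $a\asymp K$ while $L^\gamma\le K^{\gamma/\sigma}$. In both cases $L^\gamma/a\to0$.

Third, $\E T_i^L\simeq\tau$. The mean is half the sum of $q(yx_j)q(yx_k)q(x_jx_k)$ over $x_j,x_k\le L$, without the diagonal and without the row and column $i$. By Eq.~(\ref{eq:codeg}), the diagonal and each row or column sum to $O(\Delta)$. The summand is monotone in each index, so replacing the sum by an integral over continuous indices also costs $O(\Delta)$. That integral is $K^2H(y,L)$, except that weights below $x_n$ are missing. Their contribution is at most a constant times
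\[
K^2y\,x_n^{1-\gamma}\min\{yL^{1-\gamma},y^\gamma\}\lesssim\tau\big[(bx_n)^{1-\gamma}+(x_n/b)^{1-\gamma}\big]=o(\tau).
\]
Here we used Eqs.~(\ref{eq:small}) and (\ref{eq:large}), and the fact that $L=b$ when $L\le1$. Chebyshev's inequality and Eq.~(\ref{eq:var}) complete the proof.
\eop

Light vertices far outnumber heavy ones, so their rare fluctuations could still dominate $N_{\ge t}$. The next lemma rules this out.

\begin{lemma}\label{lem:light}
Let $1/K\le Y\le b$ with $R=KY^{-\sigma}\to\infty$, and let $t\gtrsim\tau(Y)$. Then
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1R\sum_{i:\,x_i\le\delta Y}\Prob(T_i\ge t)=0 .
\]
\end{lemma}

\noindent\textit{Proof.}
Suppose $Y\le1$. For $\theta=x_i/Y\le1$ take $L=\min\{b,(KY/\theta)^{1/\gamma}\}$. By Eq.~(\ref{eq:hub}), $\Prob(T_i\ne T_i^L)\lesssim\theta^2$. Put $u=\min\{\ell(Y),1/Y\}$. Then either $u=b$ or $u\ge1$, and $\min(L,1/x_i)\le\min(b,\theta^{-1/\gamma}u)$. Equations (\ref{eq:mu}), (\ref{eq:small}) and (\ref{eq:var}) give
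\[
\E T_i^L\lesssim\theta^2(KY)^2\mu(u)\ln(e/\theta)\asymp\theta^2\ln(e/\theta)\,\tau(Y).
\]
By Markov's inequality, $\Prob(T_i\ge t)\lesssim\theta^2\ln(e/\theta)$. The sum is therefore at most a constant times $R\int_0^\delta\theta^{-\gamma}\ln(e/\theta)\,\dd\theta$, as required.

Suppose $Y\ge1$, so that $t\gtrsim K^2Y^{2\gamma}$. Since $\E T_i\lesssim K^2x_i^{2\gamma}$, we have $\E T_i\le t/2$ for $x_i\le\delta Y$ and $\delta$ small. Chebyshev's inequality with $L=b$ gives $\Prob(T_i\ge t)\lesssim(1+Kx_ib^\gamma)\E T_i/t^2$. By Eqs.~(\ref{eq:small}) and (\ref{eq:large}), $\sum_i\E T_i\lesssim K^3$ and $\sum_{x_i\le Y}x_i\E T_i\lesssim K^3Y^\gamma$. The sum is thus at most a constant times $K^{-1}+RY^{1-2\gamma}b^\gamma/K$, which is $o(R)$ as in Eq.~(\ref{eq:eps}).
\eop

The two lemmas determine the tail of the distribution for every cutoff, and they do so in a single realization of the graph.

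\begin{theorem}\label{th:tail}
Let $t\to\infty$ with $t\le\tau(b)$. Define $y_t$ by $\tau(y_t)=t$, and suppose that $R_t=Ky_t^{-\sigma}\to\infty$. Then the symmetric difference of $\{i:T_i\ge t\}$ and $\{i:x_i\ge y_t\}$ has expected size $o(R_t)$. In particular,
\begin{equation}
\E\,\big|N_{\ge t}-(R_t-Kb^{-\sigma})\big|=o(R_t).
\label{eq:tail}
\end{equation}
The explicit forms of $R_t$ are those of Table~\ref{tab}.
\end{theorem}

\begin{table}[htbp]
\caption{Asymptotic form of $R_t$ as $t\to\infty$. Here $K^2\asymp n^{3-\beta}$, $K^\beta\asymp n^{\beta(3-\beta)/2}$, and $\mathcal L=\min\{\ln b,\ (2\gamma)^{-1}\ln t,\ \frac12\ln(K^2/t)\}$. Whenever $t=o(\tau(b))$ and $R_t\to\infty$, one has $N_{\ge t}/R_t\to1$ in $L^1$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ll}
Regime & $R_t$\\
\hline
$b\le1$, or $b$ bounded and $t=o(K^2)$ & $K^\beta\,[\mu(b)/t]^{(\beta-1)/2}$\\
$b\to\infty$ and $t=o(K^2)$ & $K^\beta\,[\sigma\kappa\mathcal L/t]^{(\beta-1)/2}$\\
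$b\to\infty$ and $t/K^2\to\infty$ & $K\,[\kappa^2K^2/(2t)]^{(\beta-1)/(2\beta-4)}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\noindent\textit{Proof.}
As in Lemma~\ref{lem:lln}, $Ky_t\to\infty$, so $y_t/x_n\to\infty$. Fix small $\delta,\eta>0$. There are $O(R_t)$ vertices with $x_i\ge\delta y_t$, and $\tau(x_i)\to\infty$ uniformly for these by Eq.~(\ref{eq:scale}). Suppose also that $|x_i/y_t-1|>\eta$. Then Eq.~(\ref{eq:scale}) keeps $\tau(x_i)/t$ away from $1$. By Lemma~\ref{lem:lln}, the probability that $i$ belongs to just one of the two sets tends to zero uniformly. Only $O(\eta R_t+1)$ vertices have $|x_i/y_t-1|\le\eta$. Those with $x_i<\delta y_t$ are controlled by Lemma~\ref{lem:light} with $Y=y_t$. Letting $n\to\infty$ and then $\delta,\eta\to0$ proves the first two claims.

For the table, put $a=Ky_t\to\infty$, so that $R_t=K^\beta a^{-\sigma}$. In the first row $\ell(y_t)=b$ and $by_t\le1$, whence $t=a^2\mu(b)$. In the second row $y_t\to0$, and Eqs.~(\ref{eq:mu}) and (\ref{eq:small}) give
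\[
t\simeq\sigma\kappa a^2\ln u,\qquad u=\min\{b,\,a^{1/\gamma},\,K/a\}\to\infty .
\]
Hence $\ln a=\frac12\ln t+O(\ln\ln u)$. It follows that $\ln u=\mathcal L+O(\ln\ln u)$, so $\ln u\simeq\mathcal L$. In the third row $y_t\to\infty$, and Eq.~(\ref{eq:large}) gives $t\simeq\kappa^2K^2y_t^{2\gamma}/2$.
\eop

We turn to fixed $t$, where the fluctuations of $T_i$ do not average out. For $a>0$ and $b_\infty\in(0,\infty]$, take a Poisson process on $(0,b_\infty)$ with intensity $ax\,\nu(\dd x)$. Join each pair of its points $x,z$ independently with probability $q(xz)$, and let $Z_a$ be the number of edges. It is finite, since finitely many points exceed $1$ and the mean number of edges in $(0,L]$ is at most $a^2\mu(L)$. This graph is a graphex process~\cite{CF,VR}. Such processes are known to describe random samples of sparse graphs~\cite{BCDS}; here one describes a neighborhood. For $b\le1$ we also set
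\begin{equation}
t_{\max}=\tfrac12\rho(\tilde dm)^2\asymp m^{2(4-\beta)}/n,\qquad
A=\big(\tfrac12\rho\,w_*^2\tilde d^{\,2}\big)^{(\beta-1)/2}.
\label{eq:A}
\end{equation}
The first quantity is asymptotically the mean number of triangles at the heaviest vertex~\cite{Sergi}.

\begin{theorem}\label{th:fixed}
Fix $t\ge1$. The following limits hold in $L^1$.

(i) If $b\to b_\infty\in(0,\infty]$, then
\begin{equation}
\frac{N_t}{K^\beta}\to f(t)=\int_0^\infty\Prob(Z_a=t)\,\nu(\dd a).
\label{eq:f}
\end{equation}

(ii) If $b\to0$ and $t_{\max}\to\infty$, then
\begin{equation}
\frac{N_t}{nA}\to\frac\sigma2\,\frac{\Gamma(t-\sigma/2)}{t!}.
\label{eq:sib}
\end{equation}
In both cases the limits are summable over $t\ge1$, and $N_{\ge t}$, normalized in the same way, converges to the corresponding tail sum.
\end{theorem}

\noindent\textit{Proof.}
Put $Y=1/K$ in case (i) and $Y=\sqrt2/\tilde d$ in case (ii). Then $R=KY^{-\sigma}$ equals $K^\beta$ and $nA$, respectively. In both cases $R\to\infty$, $KY\ge1$, $\tau(Y)=O(1)$, $x_n/Y\to0$ and $b/Y\to\infty$. We first find the limit law of $T_i$ when $x_i/Y\to a\in(0,\infty)$.

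In case (i), fix a large $L$ and consider the neighbors with weights in $(L^{-2},L]$. They are chosen independently, with vanishing probabilities $x_ix_j$, and their intensity measure converges to $ax\,\nu(\dd x)$ on this interval intersected with $(0,b_\infty)$. So they converge to the Poisson process above. As $q$ is continuous, the number of edges among them converges in law too. A neighbor above $L$ occurs with probability $O(L^{-\gamma})$. The mean number of edges from a neighbor below $L^{-2}$ to a neighbor below $L$ is $O(L^{-(1-\gamma)})$. The same bounds hold for the limit graph. Letting $L\to\infty$ shows that $T_i\to Z_a$ in law.

In case (ii), and whenever $b\le1$, let
\begin{equation}
S=\sum_{j\sim i}x_j,\qquad Q=\sum_{j\sim i}x_j^2\le bS,\qquad \Lambda=\tfrac12(S^2-Q),
\label{eq:SQ}
\end{equation}
where the sums run over the neighbors of $i$. Given the neighbors, $T_i$ is a sum of independent Bernoulli variables with parameters $x_jx_k\le b^2$ and total mean $\Lambda$. Now $\E S=x_i(\tilde d-x_i^2)\to\sqrt2a$ and $\Var\,S\le b\,\E S\to0$. Thus $\Lambda\to a^2$ in probability, and $T_i$ converges to a Poisson variable of mean $a^2$.

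Next consider the vertices with $\delta\le x_i/Y\le1/\delta$. By bounded convergence, their contribution to $\E N_t/R$ tends to the $\nu$-integral over $[\delta,1/\delta]$ of the limiting probability. Their contribution is also concentrated. To see this, take two such vertices $i,j$ and reveal their neighborhoods outside $\{i,j\}$, which are independent. If these are disjoint, $T_i$ and $T_j$ count the edges inside them and are conditionally independent. So the indicators of $T_i=t$ and $T_j=t$ have covariance at most a constant times the probability of a common neighbor. By Eq.~(\ref{eq:codeg}) this is $O(KY^\sigma)=O(K^{-\gamma})$ in case (i), and $O(KY^2b^{1-\gamma})=O(1/\tilde d)$ in case (ii). The variance of the contribution is therefore $O(R)+o(R^2)$.

At most $\delta^\sigma R$ vertices have $x_i>Y/\delta$, and Lemma~\ref{lem:light} controls those with $x_i<\delta Y$. Letting $\delta\to0$ gives convergence in $L^1$ to a finite limit. The same argument applies to the event $T_i\ge t$. Finally, $\int_0^\infty e^{-a^2}a^{2t}\,\nu(\dd a)=(\sigma/2)\Gamma(t-\sigma/2)$, which gives Eq.~(\ref{eq:sib}).
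\eop

Applying Theorem~\ref{th:tail} with $t$ growing arbitrarily slowly, we obtain the tail of the limit law:
\begin{equation}
\sum_{k\ge t}f(k)\simeq
\begin{cases}
[\mu(b_\infty)/t]^{(\beta-1)/2}&\text{if } b_\infty<\infty,\\[1ex]
\Big[\dfrac{\sigma\kappa}{2\gamma}\,\dfrac{\ln t}{t}\Big]^{(\beta-1)/2}&\text{if } b_\infty=\infty,
\end{cases}
\qquad t\to\infty .
\label{eq:ftail}
\end{equation}

The relation of Ref.~\cite{Sergi} concerns the probability of \emph{exactly} $t$ triangles, and this cannot be read off from a tail estimate. Our last result establishes it.

\begin{theorem}\label{th:local}
Let $b\le1$ and fix $\eta>0$. If $t\to\infty$ with $t\le(1-\eta)t_{\max}$, then
\begin{equation}
P(t)\simeq\frac{\beta-1}{2}\,A\,t^{-(1+\beta)/2}.
\label{eq:local}
\end{equation}
If $b\to0$ and $t_{\max}\to\infty$, then $P(t)\simeq(\sigma/2)A\,\Gamma(t-\sigma/2)/t!$ uniformly for $1\le t\le(1-\eta)t_{\max}$.
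\end{theorem}

\noindent\textit{Proof.}
The second claim follows from the first, Theorem~\ref{th:fixed}(ii) and Stirling's formula. For the first we use two standard tools. Let $X=\sum_jc_j\xi_j$, where the $\xi_j$ are independent Bernoulli variables and $0\le c_j\le B\le1$. Let $v=\Var\,X$ and $\psi(\theta)=\E e^{\mathrm i\theta(X-\E X)}$. Bernstein's inequality~\cite{BLM} states that $\Prob(|X-\E X|\ge z)\le2\exp[-z^2/(2v+2z/3)]$. Moreover, for $|\theta|\le\pi/B$,
\begin{equation}
|\psi(\theta)|\le e^{-2v\theta^2/\pi^2},\qquad
|\psi(\theta)-e^{-v\theta^2/2}|\lesssim Bv|\theta|^3e^{-2v\theta^2/\pi^2}.
\label{eq:cf}
\end{equation}
The first bound follows from $|1-p+pe^{\mathrm iz}|^2=1-4p(1-p)\sin^2(z/2)$. For the second, replace the factors of $\psi$ by Gaussian ones, one at a time; Taylor's formula bounds each change by a constant times $p_j(1-p_j)|c_j\theta|^3$. When all $c_j=1$ and $v\ge1$, Fourier inversion of Eq.~(\ref{eq:cf}) gives, for every integer $k$,
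\begin{equation}
\Prob(X=k)=v^{-1/2}\phi\big((k-\E X)/\sqrt v\big)+O(1/v),
\label{eq:llt}
\end{equation}
where $\phi$ is the standard normal density.

We work with the variables of Eq.~(\ref{eq:SQ}). Set
\[
s=\sqrt{2t},\qquad s_i=\tilde d\,x_i,\qquad \omega=\sqrt{1+bs},\qquad \zeta=(\ln t)^3,\qquad \epsilon=\zeta/\sqrt s ,
\]
and $R=K(s/\tilde d)^{-\sigma}=nAt^{-\sigma/2}$, $r=\sigma R/s$. The claim is that $\E N_t\simeq r/s$. We have $\E S=s_i-x_i^3$, and the variances of $S$ and $Q$ are at most $bs_i$. Since $s\le b\tilde d\asymp Kb^{2-\gamma}$, we have $R\ge Kb^{-\sigma}$ and $r\gtrsim b^{-3}$. Consequently
\[
r\omega\to\infty,\qquad b/\omega\le s^{-1/2},\qquad \omega\zeta/s\lesssim\epsilon .
\]
Let $J=\{i:|s_i-s|\le\omega\zeta\}$. This window lies inside the range of the $s_i$, because $t\le(1-\eta)t_{\max}$ and $s_n\lesssim Kx_n\to0$. Within it the $s_i$ have spacing $(1+o(1))/r$, so $|J|\lesssim r\omega\zeta$.

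\textit{(a) Vertices outside the window.} If $s_i>s+\omega\zeta$, Bernstein's inequality gives $S\ge s+\zeta/2$ with probability $1-O(t^{-2})$. On that event $\Lambda\ge t+s\zeta/3$, and a second application gives $\Prob(T_i\le t)=O(t^{-2})$. There are at most $R$ such vertices.

If $s_i<s-\omega\zeta$, condition on the presence of a given triangle at $i$. This raises $S$ by at most $2$, so $S\le s-\zeta/2$ with probability $1-O(t^{-2})$. Given such a neighborhood, $T_i-1$ is a Bernoulli sum of mean at most $S^2/2\le t-s\zeta/3$. Thus $T_i\ge t$ has conditional probability $O(t^{-2})$, whichever triangle was chosen. Summing over the triangles and using $\E T_i\le s_i^2/2$, we get
\[
\Prob(T_i\ge t)\le t^{-1}\,\E\big[T_i\mathbf 1_{\{T_i\ge t\}}\big]\lesssim(s_i/s)^2\,t^{-2}.
\]
Since $\sum_{s_i<s}(s_i/s)^2\lesssim R$, all vertices outside $J$ contribute $O(Rt^{-2})=o(r/s)$.

\textit{(b) Averaging over the edges among the neighbors.} Let $i\in J$ and $Q_*=(s/\tilde d)\sum_jx_j^3$. Then $Q_*/s\simeq b(1-\gamma)/(2-\gamma)$, so $Q_*\le s/2$ for large $n$. With probability $1-O(t^{-2})$, both $|S-s|$ and $|Q-Q_*|$ are at most $2\omega\zeta$. On this event the conditional variance of $T_i$ is
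\[
V=\Lambda-Q^2/2+O(Q)=s^2h^2[1+O(\epsilon)],\qquad h^2=\frac{s^2-Q_*^2}{2s^2}\in\Big[\frac38,\frac12\Big].
\]
With $s_*=s+Q_*/(2s)$ we have the identity
\[
\Lambda-t=s(S-s_*)+\tfrac12(S-s)^2-\tfrac12(Q-Q_*).
\]
Hence $z=(\Lambda-t)/\sqrt V$ and $z_*=(S-s_*)/h$ satisfy $z=z_*[1+O(\epsilon)]+O(\epsilon)$. If $|z_*|\le\ln t$, then $\phi(z)\simeq\phi(z_*)$. Otherwise both are $O(t^{-2})$. Equation~(\ref{eq:llt}) now gives, uniformly in $i\in J$,
\begin{equation}
\Prob(T_i=t)=[1+o(1)]\,g_i/s+O(1/t),\qquad g_i=h^{-1}\,\E\,\phi\big((S-s_*)/h\big).
\label{eq:gi}
\end{equation}
The error terms add up to $O(|J|/t)=O(\epsilon r/s)$. It remains to show that $\sum_{i\in J}g_i\simeq r$.

\textit{(c) Averaging over the neighbors.} Let $v_i=\Var\,S=\sum_{j\ne i}x_ix_j^3(1-x_ix_j)$. The terms with $x_j\le b/2$ show that $v_i\asymp bs$. Since $x_i\simeq s/\tilde d$, all the $v_i$ with $i\in J$ are asymptotically equal. If $\psi$ is the centered characteristic function of $S$, then
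\[
g_i=\frac1{2\pi}\int e^{\mathrm i\theta(\E S-s_*)}\,e^{-h^2\theta^2/2}\,\psi(\theta)\,\dd\theta .
\]
We replace $\psi(\theta)$ by $e^{-v_i\theta^2/2}$. By Eq.~(\ref{eq:cf}), the range $|\theta|\le\pi/b$ produces an error $O(bv_i/(1+v_i)^2)=O(b/\omega^2)$. The range $|\theta|>\ln t$ produces $O(t^{-2})$, because of the factor $e^{-h^2\theta^2/2}$.

For $\pi/b<|\theta|\le\ln t$, both functions are at most $e^{-cs}$ in modulus, for some $c>0$. For the Gaussian this follows from $v_i\asymp bs$. For $\psi$, keep only the factors with $\pi/4<|\theta|x_j\le\pi/2$. These weights lie between $x_n$ and $b/2$, so there are of order $K|\theta|^\sigma$ such factors, each with $p_{ij}\le1/2$. The first bound in Eq.~(\ref{eq:cf}) then gives $-\ln|\psi(\theta)|\gtrsim Kx_i|\theta|^\gamma\gtrsim s$. Altogether,
\[
g_i=\frac1{\sqrt{v_i+h^2}}\,\phi\Big(\frac{s_i-x_i^3-s_*}{\sqrt{v_i+h^2}}\Big)+O\big(b/\omega^2+t^{-2}\big).
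\]
Summed over $J$, the errors are $O(\epsilon r)$. The main terms form a Riemann sum for a Gaussian density of width of order $\omega$, since $x_i^3\le b=o(\omega)$. Its mesh is $(1+o(1))/r=o(\omega)$, and it extends a distance $\omega\zeta+O(1)$ on both sides of $s_*$. Therefore $\sum_{i\in J}g_i\simeq r$, and Eq.~(\ref{eq:local}) follows.
\eop

\textit{Discussion.}
Equation~(\ref{eq:local}) confirms the exponent of Ref.~\cite{Sergi} for the actual triangle counts, and supplies its amplitude and a range of validity. When $b\to0$, the count at a random vertex, given that it is positive, converges to the Sibuya distribution~\cite{Sibuya} of index $(\beta-1)/2$. In particular, a fraction $(\beta-1)/2$ of the vertices that lie in triangles lie in exactly one. The limiting ratio of consecutive probabilities is $(t-\sigma/2)/(t+1)$, which is smaller than $[t/(t+1)]^{(1+\beta)/2}$ for every $t\ge1$. A straight-line fit to this law on logarithmic axes thus overestimates the exponent. The fits reported in Ref.~\cite{Sergi} deviate in the same direction, although they were made at finite $n$ and fixed $b$.

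Theorem~\ref{th:fixed}(i) measures how strongly triangles accumulate on few vertices. At and above the structural cutoff, the fraction of vertices that lie in any triangle is of order $n^{-(\beta-1)(\beta-2)/2}$. At $\beta=7/3$, where the mean number of triangles is of order $n$~\cite{Sergi}, they are all carried by of order $n^{7/9}$ vertices. Once $b\to\infty$, the limit in Eq.~(\ref{eq:f}) no longer depends on the choice of $m$.

At the natural cutoff, $b=K^{1/\sigma}$, Table~\ref{tab} gives three ranges. The logarithm $\mathcal L$ grows as $\ln t/(2\gamma)$ up to $t\asymp n^{(3-\beta)(\beta-2)/(\beta-1)}$. It then decreases as $\frac12\ln(K^2/t)$. Beyond $t\asymp n^{3-\beta}$ the cumulative exponent changes from $(\beta-1)/2$ to $(\beta-1)/(2\beta-4)$. The last two ranges are what a change of variables~\cite{Sergi,Vazquez} in the spectrum of Ref.~\cite{spectrum} would predict, and Theorem~\ref{th:tail} justifies that step there. The first range is different. Using the mean $K^2H(y,b)$ in place of $\tau(y)$ gives a pure power law, which exceeds the true tail by the factor $(2\gamma\ln b/\ln t)^{(\beta-1)/2}$. It also overestimates $N_{\ge1}$ by a factor of order $(\ln n)^{(\beta-1)/2}$. The reason is that the mean is inflated by hubs to which a typical vertex is not connected.

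Some questions remain open. For $b>1$ and growing $t$ we have determined the cumulative distribution, but not $P(t)$ itself. Our proofs also rely on the independence of the edges, and so do not cover graphs with prescribed degrees.

In summary, we have found how triangles are distributed among the vertices of a Chung--Lu graph with $2<\beta<3$. The law $t^{-(1+\beta)/2}$ holds pointwise when the maximum degree does not exceed the structural cutoff. Far above that cutoff, the heaviest neighbor of a vertex sets a logarithmic correction, and the saturation of the connection probabilities produces a second exponent.

\end{document}
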